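\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{The Sum Capacity of the Gaussian Interfering Multiple Access Channel to Within a Vanishing Gap, Without an Outage Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritschek and Wunder approximated the sum capacity of the symmetric Gaussian interfering multiple access channel (G-IMAC) to within $2\log(1/\delta)+O(1)$ bits, for fine channel gains outside an outage set of measure $\delta$. We remove both the gap and the outage set. For all link-strength exponents outside finitely many lines, and for every choice of the fine gains, we give an explicit formula for the sum capacity with error $O((\log\mathrm{SNR})^{-1/2})$. The formula contains one Diophantine term per cell. It is achieved by projecting lattices whose rank exceeds the block length, and a converse for arbitrary codes shows that the cost of the additional rank cannot be avoided. For all link strengths, including the excluded lines, we obtain a gap of $\frac12\log(1/\delta)+30$ bits with a single outage set that does not depend on the SNR. The factor $\frac12$ is optimal.
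\end{abstract}

\section{Introduction}
Two cells that share a frequency band interfere with each other in the uplink. The simplest model in which each cell serves more than one user is the Gaussian interfering multiple access channel (G-IMAC). With one user per cell it reduces to the interference channel, whose capacity Etkin, Tse and Wang \cite{ETW} found to within one bit. With two users per cell, the interfering signals can be aligned, and the arithmetic of the channel gains starts to matter. Real interference alignment works for almost all gains \cite{Motahari}, whereas rational gains can reduce the degrees of freedom of an interference network \cite{EO,WSV}. For this reason the constant-gap results of Niesen and Maddah-Ali \cite{NMA} for the X-channel, and of Ordentlich, Erez and Nazer \cite{OEN} for the symmetric $K$-user channel, exclude an outage set of gains.

Fritschek and Wunder \cite{FW} proved a result of this kind for the G-IMAC with symmetric coarse gains. They found a piecewise linear function $D$ of the bit-levels of the links such that the sum capacity $C$ obeys
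\begin{equation}\label{eq:FW}
D-2\log(1/\delta)-O(1)\le C\le D+O(1)
\end{equation}
outside a set of fine gains of measure $\delta$. This set changes with the SNR. Other approximations for interfering uplinks concern a multiple access channel next to a point-to-point link \cite{GCDS}, cells with only one interfering user \cite{PV}, or regimes in which inter-cell interference can be treated as noise \cite{JC}. For the two-user interference channel there are also bounds that become exact at high SNR in certain regimes \cite{ETW,Nam}. We ask whether this precision is possible when alignment is needed, and what the capacity is inside the outage set.

\subsection{Contributions}
Our main result, Theorem~\ref{thm:main}, determines $C$ up to a vanishing error, uniformly over all fine gains, in each of the eleven open regimes of $D$. The arithmetic of the gains enters through one explicit number $\kappa\ge1$ per cell. Theorem~\ref{thm:all} shows that the same number controls $D-C$ at every SNR. Theorem~\ref{thm:outage} gives the optimal form of \eqref{eq:FW} and identifies the gains for which the gap stays bounded.

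The scheme combines compute-and-forward \cite{NG} and Gaussian shaping of lattices \cite{LB} with the cut-and-project construction \cite{Meyer}. It is a block version of the constellations with several generators in \cite{Motahari}, and $\kappa$ is the number of generators per channel use. The converse follows \cite{EO,WSV} in using inequalities for sums of dilates. Such inequalities with a coefficient logarithmic in the dilation factor go back to Bukh \cite{Bukh}; see \cite{Tao} for an entropy version. A vanishing gap requires the exact leading coefficient. We derive the form that we need with the fibring method of Gowers, Green, Manners and Tao \cite{GGMT}.

\subsection{Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the results. The achievable schemes are in Section~\ref{sec:ach} and the upper bounds in Section~\ref{sec:ub}. The coding lemma and the dilation inequality are proved in the appendices.

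\section{System Model}\label{sec:model}
\subsection{Notation}
Logarithms are to base two, $\ell(x):=\frac12\log x$ and $x^+:=\max(x,0)$. The cells are indexed by $j\in\{1,2\}$. We usually omit this index and mark quantities of the other cell $j'$ with a prime. The symbols $\sum_j$ and $\min_j$ run over both cells. Each occurrence of $Z_t$ is a new, independent $\mathcal N(0,t\mathbf I)$ vector.

\subsection{The Gaussian Interfering Multiple Access Channel}
We use the real-valued model of \cite{FW}. Receiver $j$ wants the messages of users $j1$ and $j2$, and observes
\begin{equation*}
Y^j=h^j_{j1}2^{n_1}x_{j1}+h^j_{j2}2^{n_2}x_{j2}+h^j_{j'1}2^{n_i}x_{j'1}+h^j_{j'2}2^{n_i}x_{j'2}+Z_1 .
\end{equation*}
The inputs have unit average power. The coarse gains are given by $n_1\ge n_2$ and $n_i$ in $\mathbb N$, and the eight fine gains are arbitrary numbers in $(1,2]$. We write $C$ for the sum capacity. For user $k$ of cell $j$ put
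\begin{equation*}
a_k:=h^j_{jk}2^{n_k},\qquad b_k:=h^{j'}_{jk}2^{n_i},\qquad P_k:=b_k^2,\qquad g_k:=a_k/b_k .
\end{equation*}
The scaled input $X_k:=b_kx_{jk}$ has power at most $P_k$, and
\begin{equation*}
Y=g_1X_1+g_2X_2+S'+Z_1,\qquad S:=X_1+X_2 .
\end{equation*}
Let $\Delta:=n_1-n_2$, $n_p:=(n_1-n_i)^+$ and $M:=\max(n_1,n_i)=n_p+n_i$. The function in \eqref{eq:FW} is $D:=\min_l D_l$, where
\begin{gather*}
D_1:=M+\max(n_p,n_i),\qquad D_2:=\tfrac23(2M+n_p),\qquad D_3:=2n_1,\\
D_4:=2\max(n_2,n_p,n_i),\qquad D_5:=M+\max(n_2,n_p).
\end{gather*}

\subsection{The Diophantine Term}
The cross ratio of a cell is $\theta:=g_2/g_1=2^{-\Delta}\xi$, where
\begin{equation*}
\xi:=\frac{h^j_{j2}\,h^{j'}_{j1}}{h^j_{j1}\,h^{j'}_{j2}}\in(\tfrac14,4).
\end{equation*}
For positive integers $q,m$ let $L(q,m):=-\log|\theta-m/q|$, which may be $+\infty$. Put $r:=M-D/2$. This will be the number of bit-levels occupied by the aligned interference. Define
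\begin{align}
\psi(L)&:=\tfrac12D-\min\bigl\{\max(n_p,n_i,n_1-L),\ r+\max(n_p,n_1-L)\bigr\},\label{eq:psi}\\
\kappa&:=\max\Bigl\{1,\ \sup_{q,m\ge1}\frac{\psi(L(q,m))}{\log(2q)}\Bigr\}.\label{eq:kappa}
\end{align}

\begin{lemma}\label{lem:psi}
We have $n_i/3\le r\le n_i$. The function $\psi$ is nondecreasing and $1$-Lipschitz, and
\begin{equation*}
\psi(L)\le\min\{r,\ n_i-r,\ L^+-r,\ (L-\Delta)^+\}.
\end{equation*}
If $D\in\{D_4,D_5\}$, then $\psi\le\Delta$. If $\psi(L(q,m))>0$, then $m<5\cdot2^{-\Delta}q$, and hence $\log(2q)\ge\max(1,\Delta-2)$.
\end{lemma}
\begin{proof}
The range of $r$ follows from $2n_p\le D\le D_2$. Monotonicity and the Lipschitz property are clear. The inequalities $D\le D_1,D_2$ say that $\psi(\infty)\le r$, and $D\le D_4,D_5$ say that $\psi(\Delta)\le0$. The minimum in \eqref{eq:psi} is at least $n_p$. It is also at least $M-L^+$, since $D\le D_3$ means $r+n_1\ge M$. This proves the displayed bound.

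If $D=D_4$, or if $D=D_5$ and $M=n_1$, then $r\le\Delta$. If $D=D_5$ and $M=n_i$, then $D\le D_2,D_3$ gives $3n_2\le n_i\le2n_1-n_2$, so $\psi\le D/2-r=n_2\le\Delta$. Finally, $\psi(L(q,m))>0$ forces $|\theta-m/q|<2^{-\Delta}$.
\end{proof}
Only finitely many fractions can therefore raise $\kappa$ above one, and
\begin{equation}\label{eq:kappabound}
\kappa\le\max\Bigl\{1,\frac{n_i}{2\max(1,\Delta-2)}\Bigr\}.
\end{equation}

\section{Main Result}\label{sec:main}
We begin with two statements that hold at every SNR and then give the high-SNR formula.

\subsection{Approximate Sum Capacity for All Channel Gains}
\begin{theorem}\label{thm:all}
For all coarse and fine gains,
\begin{equation*}
D-9-2(\kappa+\kappa')\le C\le D+6 .
\end{equation*}
If $D=D_l$ for some $l\ne3$, which is the case whenever $n_i\le\frac32n_1$, then also
\begin{equation*}
C\le D+c_1-c_2(\kappa+\kappa'),
\end{equation*}
where $c_1,c_2>0$ are absolute constants.
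\end{theorem}
By \eqref{eq:kappabound}, a constant gap requires no outage set as long as $n_i/\Delta$ is bounded.

\subsection{The Optimal Trade-Off between Gap and Outage}
\begin{theorem}\label{thm:outage}
(a) For every $\delta\in(0,1]$ there is a set $\mathcal B\subset(1,2]^8$ of measure at most $\delta$ such that, for all fine gains outside $\mathcal B$ and simultaneously for all $n_1,n_2,n_i$,
\begin{equation*}
D-\tfrac12\log(1/\delta)-24\le C\le D+6 .
\end{equation*}
(b) There is an absolute constant $c_3$ such that, for every $\delta\in(0,1]$ and suitable coarse gains, $C\le D-\frac12\log(1/\delta)+c_3$ on a set of fine gains of measure at least $\delta$.

(c) For fixed fine gains, $D-C$ is bounded over all coarse gains if and only if neither $\xi$ nor $\xi'$ is rational or a Liouville number.
\end{theorem}

\subsection{Sum Capacity to Within a Vanishing Gap}
Let $\alpha:=n_i/n_1$ and $\beta:=n_2/n_1$. We call $(\alpha,\beta)$ \emph{regular} if $\alpha\notin\{0,1\}$, $0<\beta<1$, exactly one $D_l$ equals $D$, and each maximum in this $D_l$ is attained by exactly one argument. The remaining points lie on finitely many lines. The regular points form the eleven open regimes of Table~\ref{tab:main}. For each cell put
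\begin{equation*}
\hat P:=\min(P_1,P_2),\qquad E:=\ell\Bigl(\frac{P_1^2\hat P}{(P_1+\hat P)^2}\Bigr),\qquad G:=\ell\Bigl(\frac{P_1P_2}{P_1+P_2}\Bigr).
\end{equation*}

\begin{theorem}\label{thm:main}
Let $(\alpha,\beta)$ range over a compact set of regular points, and let $C^\star$ be given by Table~\ref{tab:main}. Then, uniformly over all fine gains in $(1,2]^8$,
\begin{equation*}
C=C^\star+O\bigl(n_1^{-1/2}\bigr)\qquad\text{as }n_1\to\infty .
\end{equation*}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The sum capacity at high SNR}\label{tab:main}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Regime & Active term & $C^\star$\\
\midrule
I & $D_1=2n_1-n_i$ & $\sum_j\bigl[\log g_1+\frac12(E-\kappa)\bigr]$\\
II & $D_1=n_1+n_i$ & $\sum_j\frac12\bigl[\log a_1+G+1-\kappa\bigr]$\\
III & $D_2=2n_1-\frac23n_i$ & $\sum_j\bigl[\log g_1+\frac13\bigl(\log b_1+E+\ell(\frac{16}{27})-\kappa\bigr)\bigr]$\\
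IV & $D_2=\frac43n_i$ & $\sum_j\frac13\bigl[\log(b_1b_2)+1-\kappa\bigr]$\\
V & $D_3=2n_1$ & $\sum_j\log a_1$\\
VI & $D_4=2(n_1-n_i)$ & $\sum_j\log g_1$\\
VII & $D_4=2n_2$ & $\sum_j[\log g_2+G]$\\
VIII & $D_4=2n_i$ & $\sum_j\log b_1$\\
IX & $D_5=2n_1-n_i$ & $\log\bigl(a_1a_1'/(b_1+b_1')\bigr)$\\
X & $D_5=n_1+n_2$ & $\min_j[\log a_1'+\log g_2+G]$\\
XI & $D_5=n_i+n_2$ & $\min_j\log(a_2b_1)$\\
\bottomrule
\end{tabular}
\end{table}

In regimes V, VI, VIII and IX the weaker users contribute nothing, and the formulas are those of a two-user interference channel (compare \cite{ETW}). The Diophantine term appears in regimes I--IV. For typical gains it takes its smallest value.

\begin{corollary}\label{cor:ae}
For almost all fine gains, Theorem~\ref{thm:main} holds with $\kappa=\kappa'=1$ and an error $o(1)$.
\end{corollary}

As an example with rational gains, let all fine gains equal $2$, so that every link is a power of two. In regime I, which is $\alpha<\frac12$ and $1-\frac\alpha2<\beta<1$, the fraction $1/2^{\Delta}$ attains \eqref{eq:kappabound} up to $O(1/n_1)$. Thus
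\begin{equation*}
C=2n_1-n_i-\max\Bigl\{1,\frac{\alpha}{2(1-\beta)}\Bigr\}+O\bigl(n_1^{-1/2}\bigr).
\end{equation*}
The step-shaped loss in generalized degrees of freedom of the linear deterministic schemes in \cite{FW} is therefore absent from the Gaussian channel even at these gains.

\section{Achievable Schemes}\label{sec:ach}
\subsection{Projected Lattice Codes}
For block length $N$, both users of a cell draw Gaussian-shaped points from cosets of one lattice of dimension about $\rho N$. They transmit the first $N$ coordinates, with powers $p_1$ and $p_2$. The stronger user adds a private Gaussian signal of power $p_0$. A parameter $v$ sets the covolume of the lattice. Define
\begin{align*}
H(q,m)&:=\ell(q^2p_1+m^2p_2)+(\rho-1)\,\ell(q^2+m^2)-v,\\
V(q,m)&:=\frac{g_1^2p_1p_2(q\theta-m)^2}{q^2p_1+m^2p_2},
\end{align*}
and put
\begin{equation*}
H_1:=H(1,0),\quad H_2:=H(0,1),\quad s:=H(1,1),\quad \sigma:=p_1+p_2,\quad \nu:=1+g_1^2p_0+p_0' .
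\end{equation*}

\begin{lemma}\label{lem:code}
In each cell choose $p_0,p_1,p_2>0$, $\rho\ge1$ and $v\in\RR$ with $p_0+p_1\le P_1$, $p_2\le P_2$ and $H_1+H_2\ge s\ge0$. Then
\begin{equation*}
C\ge\sum_j\bigl[y-s-\ell(1+p_0)\bigr],
\end{equation*}
where
\begin{equation}\label{eq:y}
y:=\inf_{(H,V)}\min\bigl\{H+\ell(\nu+V+\sigma'),\ H+s'+\ell(\nu+V)\bigr\}.
\end{equation}
The infimum runs over the pairs $(0,g_1^2p_1+g_2^2p_2)$ and $(H_1+H_2,0)$, and over $(H(q,m),V(q,m))$ for all coprime integers $q,m$, taken up to a common sign.
\end{lemma}
The proof is in Appendix~\ref{app:code}.

To compare the terms of \eqref{eq:y}, take $q\ge0$ and put $w:=\max(q,|m|)$ and $L^*:=\log(w/|q\theta-m|)$. The \emph{nominal value} of a term is obtained by counting bit-levels. We replace $H_1,H_2,s'$ by $r$, and $H(q,m)$ by $r+\rho\log w$. We replace $\ell$ of a sum by the largest level of a summand, where $\nu$, $\sigma'$, $g_k^2p_k$ and $V(q,m)$ with $m\ne0$ have the levels $n_p$, $n_i$, $n_k$ and $n_1-L^*$. The nominal values exceed $M$ by the following amounts:
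\begin{equation}\label{eq:nominal}
\begin{array}{l|cc}
(H,V)&\text{first term}&\text{second term}\\\hline
(0,\,g_1^2p_1+g_2^2p_2)&0&\frac12(D_3-D)\\
(H_1,\,g_2^2p_2),\text{ that is }m=0&\frac12(D_4-D)&D_5-D\\
(H_1+H_2,\,0)&D_1-D&\frac32(D_2-D)
\end{array}
\end{equation}
For $m\ne0$, the smaller of the two nominal values is
\begin{equation}\label{eq:nominalqm}
M+\rho\log w-\psi(L^*).
\end{equation}
If $q=0$ or $m<0$, then $L^*\le\Delta+2$. Otherwise $L^*=L(q,m)+\log(w/q)$. Lemma~\ref{lem:psi} thus gives
\begin{equation}\label{eq:Lstar}
\psi(L^*)\le\begin{cases}2&\text{if }q=0\text{ or }m<0,\\ \psi(L(q,m))+\log(w/q)&\text{if }q,m\ge1.\end{cases}
\end{equation}

\subsection{Achievability for Theorems \ref{thm:all} and \ref{thm:outage}}
Take $p_0=\frac12$ and $p_1=p_2=4^{n_i}/2$, and choose $v$ so that $H_1=H_2=r+\rho/2$. Then $s=r+\rho$ and $H(q,m)\ge r+\rho\log w$. Every summand of level $u$ is at least $4^u/16$, so every term of \eqref{eq:y} is at least its nominal value minus $2$. With
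\begin{equation*}
\Xi:=\sup_{q,m\ge1}\bigl(\psi(L(q,m))-\rho\log q\bigr)^+,
\end{equation*}
equations \eqref{eq:nominal}--\eqref{eq:Lstar} give $y\ge M-4-\Xi$. Since $2\ell(\frac32)<1$, we obtain
\begin{equation}\label{eq:lower}
C\ge D-9-\sum_j(\rho+\Xi).
\end{equation}
For $\rho=\kappa$ we have $\Xi\le\kappa$, which proves the lower bound in Theorem~\ref{thm:all}.

For Theorem~\ref{thm:outage}(a), draw the fine gains uniformly. Then $\xi$ and $\xi'$ are independent, and conditioning on three of the four factors shows that their densities are at most $4$. Call a triple $(\Delta,q,m)$ admissible if $1\le m\le5\cdot2^{-\Delta}q$. For a given $q$, at most $\log(10q)$ values of $\Delta$ occur. Hence, for each $q$ and $\varepsilon>0$,
\begin{equation}\label{eq:measure}
\Pr\bigl\{|2^{-\Delta}\xi-m/q|<\varepsilon\text{ for some admissible }(\Delta,q,m)\bigr\}\le40\,q\log(10q)\,\varepsilon .
\end{equation}
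Let $\Omega$ be the supremum of $L(q,m)-3\log q$ over all admissible triples. It depends only on $\xi$. As $\sum_q q^{-2}\log(10q)<7$, we have $\Pr\{\Omega>x\}\le300\cdot2^{-x}$. For $\rho=\rho'=3$, Lemma~\ref{lem:psi} gives $\Xi\le\min(r,\Omega-r)^+$, and so
\begin{equation*}
\Xi+\Xi'\le\max\{0,\ \Omega/2,\ \Omega'/2,\ \min(\Omega,\Omega')\}.
\end{equation*}
The right side does not depend on the coarse gains. It exceeds $x>0$ with probability at most $(600+300^2)4^{-x}\le4^{9-x}$. Taking $x=\frac12\log(1/\delta)+9$ in \eqref{eq:lower} proves the lower bound in Theorem~\ref{thm:outage}(a).

The same estimate derives Corollary~\ref{cor:ae} from Theorem~\ref{thm:main}. By \eqref{eq:measure} and the Borel--Cantelli lemma, almost surely for each $\eta>0$ only finitely many admissible triples have $L(q,m)>(2+\eta)\log q$. Since $\psi(L)\le L^+/2$, it follows that $\kappa\to1$ as $\Delta\to\infty$.

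\subsection{Achievability for Theorem \ref{thm:main}}\label{sec:achmain}
Write $n:=n_1$. The symbols $\approx$, $\lesssim$ and $\gtrsim$ hide additive errors $O(n^{-1/2})$, with constants that depend only on the compact set. On this set $n_2$, $n_i$, $\Delta$ and all differences that are nonzero by regularity are of order $n$. By Lemma~\ref{lem:psi}, $\kappa$ is bounded, and $\kappa\approx1$ in regimes VI--XI. Put
\begin{equation}\label{eq:F0}
\mu_1:=s-H_1,\qquad\mu:=2s-H_1-H_2,\qquad
F_0:=\begin{cases}\ell(g_1^2p_1)&\text{if }\alpha<1,\\ \ell(\sigma')&\text{if }\alpha>1,\end{cases}
\end{equation}
and define $F_1$ by Table~\ref{tab:proof}. Note that $\alpha>1$ exactly in regimes IV, V and XI.

\begin{table}[ht]
\centering
\caption{Active term, resulting sum rate, and parameters of the scheme}\label{tab:proof}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\toprule
 & $F_1$ & $\Phi$ & $p_2$ & $p_0$\\
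\midrule
I & $H_1+H_2+\ell(g_1^2p_0)$ & $\sum_j\bigl[\log g_1+\frac12\bigl(\ell(p_1)-\mu+\ell(\frac{p_0}{(1+p_0)^2})\bigr)\bigr]$ & $\hat P$ & $1$\\
II & $H_1+H_2+\ell(\sigma')$ & $\sum_j\frac12\bigl[\log g_1+\ell(p_1\sigma)-\mu\bigr]$ & $P_2$ & $1/n$\\
III & $H_1+H_2+s'+\ell(g_1^2p_0)$ & $\sum_j\bigl[\log g_1+\frac13\bigl(2\ell(p_1)-\mu+\ell(\frac{p_0}{(1+p_0)^3})\bigr)\bigr]$ & $\hat P$ & $1/2$\\
IV & $H_1+H_2+s'$ & $\sum_j\frac13\bigl[2\ell(\sigma)-\mu\bigr]$ & $P_2$ & $1/n$\\
V & $s'+\ell(g_1^2p_1)$ & $\sum_j\ell(g_1^2p_1)$ & $P_2$ & $1/n$\\
VI & $H_1+\ell(g_1^2p_0)$ & $\sum_j\bigl[\log g_1-\mu_1+\ell(\frac{p_0}{1+p_0})\bigr]$ & $P_2/n$ & $n$\\
VII & $H_1+\ell(g_2^2p_2)$ & $\sum_j\bigl[\log g_2+\ell(p_2)-\mu_1\bigr]$ & $P_2$ & $1/n$\\
VIII & $H_1+\ell(\sigma')$ & $\sum_j\bigl[\ell(\sigma)-\mu_1\bigr]$ & $P_2$ & $1/n$\\
IX & $H_1+s'+\ell(g_1^2p_0)$ & $\min_j\bigl[\log(g_1g_1')-\mu_1+\ell(\frac{p_1'p_0}{(1+p_0)(1+p_0')})\bigr]$ & $P_2/n$ & $b_1/b_1'$\\
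X & $H_1+s'+\ell(g_2^2p_2)$ & $\min_j\bigl[\log(g_1'g_2)+\ell(p_1')+\ell(p_2)-\mu_1\bigr]$ & $P_2$ & $1/n$\\
XI & $H_1+s'+\ell(g_2^2p_2)$ & $\min_j\bigl[\ell(g_2^2p_2)+\ell(\sigma)-\mu_1\bigr]$ & $P_2$ & $1/n$\\
\bottomrule
\end{tabular}
\end{table}

For arbitrary values of $H_1,H_2,s$ and of $p_0,p_1,p_2,\sigma>0$, the expression $\Phi$ in the table satisfies
\begin{equation}\label{eq:Phi}
\sum_j\bigl[\min(F_0,F_1)-s-\ell(1+p_0)\bigr]\le\Phi .
\end{equation}
To see this, bound the minimum by $\frac12F_0+\frac12F_1$ in I--II, by $\frac23F_0+\frac13F_1$ in III--IV, and by $F_1$ in V--VIII. In IX--XI use $F_1$ in one cell and $F_0$ in the other. In the rows where $F_1$ does not contain $p_0$, drop the term $-\ell(1+p_0)$.

Now apply Lemma~\ref{lem:code} with $\rho=\kappa+n^{-1/2}$, with $p_0,p_2$ from the table, and with $p_1=P_1-p_0$. The choice of $v$ is a choice of $s$, and we will keep $s,s'=r+O(n^{1/4})$. The hypotheses of the lemma then hold for large $n$. Every term of \eqref{eq:y} is at least its nominal value minus $O(n^{1/4})$, uniformly in $(q,m)$.

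The terms with $m\ne0$ are inactive. If $\log w\ge\Delta/2$, then \eqref{eq:Lstar} gives $\psi(L^*)\le\kappa\log(2w)$, so \eqref{eq:nominalqm} exceeds $M$ by at least $n^{-1/2}\Delta/2-\kappa$, which is of order $\sqrt n$. If $\log w<\Delta/2$, then $|q\theta-m|\ge\frac12$. Hence $\psi(L^*)\le\log w+1-r$, and the excess is at least $r-1$.

By regularity, only two entries of \eqref{eq:nominal} are not of order $n$. In each of the two corresponding terms, one summand dominates the variance up to a factor $1+O(1/n)$. These terms are $F_0$ and $F_1$ up to $O(1/n)$, so $y\approx\min(F_0,F_1)$.

It remains to make \eqref{eq:Phi} tight.
\begin{itemize}
\item In I--IV solve the two linear equations $F_1=F_0$ and $F_1'=F_0'$. The solution has $s,s'=r+O(1)$.
\item In V--VIII take $s=s'=r-n^{1/4}$, so that $F_1<F_0$.
\item In IX--XI take the largest $s=s'$ for which $F_1\le F_0$ in both cells. Again $s=r+O(1)$.
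\end{itemize}
In all cases $C\gtrsim\Phi$. The scheme has
\begin{equation*}
\mu_1=\ell(\sigma/p_1)+\tfrac12(\rho-1),\qquad\mu=\ell\bigl(\sigma^2/(p_1p_2)\bigr)+\rho-1 .
\end{equation*}
Substituting these values in Table~\ref{tab:proof} gives $\Phi\approx C^\star$ in every row. \hfill$\blacksquare$

\section{Upper Bounds}\label{sec:ub}
\subsection{Entropy Inequalities}
For a random vector $U$ in $\RR^N$ with finite second moment define
\begin{equation*}
\hh(U):=\tfrac1Nh(U)-\ell(2\pi e),\qquad\hh_t(U):=\hh(U+Z_t),\qquad J_t(U):=\hh_t(U)-\ell(t).
\end{equation*}
Thus $J_t(U)=\frac1NI(U;U+Z_t)$. The function $\hh_t$ increases and $J_t$ decreases with $t$. Moreover $J_t(gU)=J_{t/g^2}(U)$, and $J_t(U)\le\ell(1+P/t)$ if $U$ has power $P$. For independent $U,V$ we use the following standard facts (see \cite{KM,EGK}):
\begin{gather}
0\le J_t(U+V)-J_t(U)\le J_t(V),\text{ and this difference decreases with }t,\label{eq:sub}\\
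4^{\hh_{2t}(U+V)}\ge4^{\hh_t(U)}+4^{\hh_t(V)}.\label{eq:epi}
\end{gather}
The first is data processing for $I(V;U+V+Z_t)$, and the second is the entropy power inequality (EPI). For dependent $U,V$, adding two noisy observations gives
\begin{equation}\label{eq:dep}
J_t(U+V)\le J_{2t}(U+V)+\tfrac12\le J_t(U)+J_t(V)+\tfrac12 .
\end{equation}
The next lemma is proved in Appendix~\ref{app:dil}.

\begin{lemma}\label{lem:dil}
Let $X,Y$ be independent random vectors in $\RR^N$ with finite second moments and finite entropies. Put $\bar h:=\frac12(h(X)+h(Y))$ and $d:=h(X+Y)-\bar h$. If $\lambda,q,m$ are positive integers with $q,m<2^\lambda$, then
\begin{equation*}
h(qX+mY)\le\bar h+\bigl(2\lambda+22\log(\lambda+1)+66\bigr)\,d .
\end{equation*}
\end{lemma}

By Fano's inequality, $C$ is at most the supremum of
\begin{equation*}
R:=\sum_j(y-z),\qquad y:=J_1(g_1X_1+g_2X_2+S'),\qquad z:=J_1(S),
\end{equation*}
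over all $N$ and all independent zero-mean inputs in $\RR^N$ that meet the power constraints. From now on $y$ has this meaning. For $t\ge1$, \eqref{eq:sub} gives
\begin{equation}\label{eq:cut}
y\le\ell(t)+J_{t/g_1^2}(X_1)+J_{t/g_2^2}(X_2)+J_t(S').
\end{equation}

\subsection{Upper Bounds for Theorems \ref{thm:all} and \ref{thm:outage}}
For $u\ge n_p$ take $t=4^{u+1}$, so that $t\ge g_k^2$. The signals of level at most $u$ contribute less than $2$ to \eqref{eq:cut} in total. Therefore
\begin{equation}\label{eq:coarse}
y\le u+3+\sum_{k:\,n_k>u}J_1(X_k)+z'\,\mathbf 1\{n_i>u\}.
\end{equation}
Since $J_1(X_k)\le z$, it follows that $R\le2u+6+(l-1)(z+z')$ whenever at most $l$ of $n_1,n_2,n_i$ exceed $u$. The choices $u=n_1$ and $u=\max(n_2,n_p,n_i)$ have $l=1$ and give $D_3+6$ and $D_4+6$. The choice $u=M$ has $l=0$. Averaging it with $u=\max(n_p,n_i)$ or $u=\max(n_p,n_2)$, where $l=2$, gives $D_1+6$ and $D_5+6$. Combining it with $u=n_p$, where $l=3$, with weights $\frac23$ and $\frac13$ gives $D_2+6$. Thus $C\le D+6$.

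Next, let $S_{m/q}:=X_1+\frac mqX_2$ and $L=L(q,m)$. The desired signal is $g_1S_{m/q}+g_1(\theta-\frac mq)X_2$, and the second summand has power at most $16\cdot4^{n_1-L}$. The same argument, with \eqref{eq:dep}, gives
\begin{equation}\label{eq:rational}
y\le u+J_1(S_{m/q})+z'\,\mathbf 1\{n_i>u\}+O(1)\qquad\text{for }u\ge\max(n_p,n_1-L).
\end{equation}

\begin{lemma}\label{lem:rigid}
Suppose that $D\in\{D_1,D_2\}$ and $R\ge D-\varepsilon$ with $\varepsilon\ge1$. Then in both cells, with absolute implied constants,
\begin{equation*}
z=r+O(\varepsilon),\qquad\mu_0:=2z-J_1(X_1)-J_1(X_2)=O(\varepsilon),
\end{equation*}
and $J_1(S_{m/q})\ge r+\psi(L(q,m))-O(\varepsilon)$ for all $q,m\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:coarse},
\begin{equation*}
y\le M+3,\qquad y\le\max(n_p,n_i)+2z-\mu_0+3,\qquad y\le n_p+2z+z'-\mu_0+3 .
\end{equation*}
The bound $D_1+6$ is a positive combination of the first two inequalities and of $\mu_0\ge0$, in both cells. The bound $D_2+6$ uses the third in place of the second. Every inequality used for the active bound must therefore be tight up to $O(\varepsilon)$. This gives $y=M+O(\varepsilon)$ and $\mu_0=O(\varepsilon)$. It also gives $2z=2r+O(\varepsilon)$, respectively $2z+z'=3r+O(\varepsilon)$, in both cells, so $z=r+O(\varepsilon)$. For the last claim, apply \eqref{eq:rational} with $u=\max(n_p,n_i,n_1-L)$ and with $u=\max(n_p,n_1-L)$, and use \eqref{eq:psi}.
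\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:all}]
If $D\in\{D_4,D_5\}$, then $\kappa\le3$ by Lemma~\ref{lem:psi}, and $C\le D+6$ suffices. Otherwise put $\varepsilon:=D-C+7$ and choose inputs as in Lemma~\ref{lem:rigid}. The vectors $\tilde X_k:=X_k+Z_{1/2}$ satisfy $\hh(\tilde X_1+\tilde X_2)=z$ and $J_1(X_k)-\frac12\le\hh(\tilde X_k)\le z$. Hence they have $d/N\le(\mu_0+1)/2=O(\varepsilon)$. If $\psi(L(q,m))>0$, then $m<5q$, and Lemma~\ref{lem:dil} gives
\begin{equation*}
J_1(S_{m/q})-\tfrac12\le\hh(q\tilde X_1+m\tilde X_2)\le z+O(\varepsilon\log(2q)).
\end{equation*}
By Lemma~\ref{lem:rigid}, $\psi(L(q,m))=O(\varepsilon\log(2q))$. So $\kappa=O(D-C+7)$ in both cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outage}(b) and (c)]
Consider $n_1=n_2=2k$ and $n_i=k$. Then $D=D_1=3k$, $\theta=\xi$, and $\psi(L)=k/2$ for $L\ge k$. If $\xi$ and $\xi'$ are both within $2^{-k}$ of $1$, then \eqref{eq:rational} with $q=m=1$ and $u=k$ gives $C\le D-k+O(1)$. This event has measure at least $c\,4^{-k}$ for an absolute $c>0$. Part (b) follows by taking the largest $k\ge1$ with $c\,4^{-k}\ge\delta$. If there is no such $k$, it follows from $C\le D+6$.

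A number $\xi$ is neither rational nor Liouville exactly if, for some $\eta$, we have $|\xi-m/q|\ge(2q)^{-\eta}$ for all $q,m$. In that case $L(q,m)\le\Delta+\eta\log(2q)$, so $\kappa\le\max(1,\eta)$ for all coarse gains. Otherwise there are $k,q,m$ with $|\xi-m/q|\le2^{-k}$ and $k/\log(2q)$ arbitrarily large, so $\kappa$ is unbounded along the coarse gains above. Part (c) now follows from Theorem~\ref{thm:all}.
\end{proof}

\subsection{Upper Bound for Theorem \ref{thm:main}}
We use the conventions of Section~\ref{sec:achmain}. Fix inputs with $R\ge C-1/n$. By Theorem~\ref{thm:all} they satisfy $R\ge D-O(1)$. We read off from these inputs the quantities that were design parameters in the scheme. With $\omega:=2^{\sqrt n}$ and $\tau_0:=4^{n_i}/\omega$, define for $k=1,2$
\begin{gather*}
H_k:=J_\omega(X_k),\qquad s:=J_\omega(S),\\
\ell(p_k):=\hh_{\tau_0}(X_k),\qquad\ell(\sigma):=\hh_{\tau_0}(S),\qquad\ell(p_0):=\hh_{1/\omega}(X_1)-H_1 .
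\end{gather*}
Define $\mu_1,\mu,F_0,F_1,\Phi$ from these by \eqref{eq:F0} and Table~\ref{tab:proof}. We have $\mu_1,\mu\ge0$, $p_k\le\sigma$ and $\ell(p_k)\lesssim\log b_k$. The identity $\sigma=p_1+p_2$ need not hold.

\begin{lemma}\label{lem:RPhi}
$R\lesssim\Phi$.
\end{lemma}
\begin{proof}
\emph{Step 1: the received signal.} Apart from $F_1$ in regime IV, each of $F_0,F_1$ contains one of
\begin{equation*}
\ell(g_1^2p_1),\qquad\ell(g_2^2p_2),\qquad\ell(\sigma'),\qquad H_1+\ell(g_1^2p_0).
\end{equation*}
Use \eqref{eq:cut} with $t=g_1^2\tau_0$, $g_2^2\tau_0$, $\tau_0$ or $g_1^2/\omega$, respectively. Then $\ell(t)$ and one of the three $J$-terms add up to the displayed expression. Moreover $\ell(t)=u+O(\sqrt n)$ with $u=n_1,n_2,n_i$ or $n_p$, respectively. Each of the other two signals contributes an exponentially small amount if its level is below $u$. By regularity this is so whenever its term $H_1$, $H_2$ or $s'$ is absent from the formula. If its term is present, its noise variance in \eqref{eq:cut} exceeds $\omega$, so it contributes at most that term. Here we use $u>0$ for $S'$, $u\ge n_p>n_2-n_i$ for $X_2$, and, in the second and third case, $u>n_p$ for $X_1$. Hence $y\lesssim\min(F_0,F_1)$.

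\emph{Step 2: the interference.} Let $U:=X_1+Z_\omega$, $V:=X_1+Z_{1/\omega}$ and $\hat V:=V+Z_{1-1/\omega}$. By data processing, $\hh(V|U)\ge\hh(V)-H_1=\ell(p_0)$. The conditional EPI gives $\hh(\hat V|U)\ge\ell(p_0+1-1/\omega)$. Also $\frac1NI(\hat V;U)\ge\hh(U)-\hh(U-\hat V)=H_1-\ell(1+1/\omega)$. Adding the last two bounds gives $J_1(X_1)=\hh(\hat V)\gtrsim H_1+\ell(1+p_0)$. By \eqref{eq:sub}, $z-J_1(X_1)\ge s-H_1$. Therefore $z\gtrsim s+\ell(1+p_0)$, and \eqref{eq:Phi} proves the lemma outside regime IV.

In regime IV, \eqref{eq:cut} with $t=1$ gives $y\le H_1+H_2+z'$. Combine this with $y\lesssim F_0$, with weights $\frac13$ and $\frac23$, and use $z\ge s$.
\end{proof}

The next lemma says that no code aligns its two users at a lower cost than the projected lattice.

\begin{lemma}\label{lem:top}
In all regimes,
\begin{equation*}
\ell(p_2)-\mu_1\lesssim G,\qquad\ell(\sigma)-\mu_1\lesssim\log b_1 .
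\end{equation*}
In regimes I--IV,
\begin{align*}
\ell(p_1)-\mu&\lesssim E+1-\kappa,\\
\ell(p_1\sigma)-\mu&\lesssim\log b_1+G+1-\kappa,\\
2\ell(\sigma)-\mu&\lesssim\log(b_1b_2)+1-\kappa .
\end{align*}
\end{lemma}
\begin{proof}
If $\sigma\le c\,4^{n_i}$ for a sufficiently small constant $c$, then all five bounds follow from $p_k\le\sigma$ and $\mu_1,\mu\ge0$, because $\kappa$ is bounded. Assume therefore that $\sigma>c\,4^{n_i}$.

\emph{Step 1: choice of a scale.} For $\tau_0\le t\le4^{n_i}/n$, the increasing function $\hh_t(S)$ stays within $O(1)$ of $n_i$. This range contains at least $\sqrt n/2$ dyadic steps, so it contains a $\tau$ with $\hh_{2\tau}(S)\approx\hh_\tau(S)$. Define $\ell(\hat p_k):=\hh_\tau(X_k)$ and $\ell(\hat\sigma):=\hh_{2\tau}(S)$. Monotonicity, \eqref{eq:epi} and \eqref{eq:sub} give
\begin{equation}\label{eq:hat}
p_k\le\hat p_k\le(1+\tfrac1n)P_k,\qquad\hat\sigma\ge\max(\sigma,\hat p_1+\hat p_2),\qquad s-H_k\gtrsim\ell(\hat\sigma/\hat p_k).
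\end{equation}
The first two bounds follow, since $x_1x_2/(x_1+x_2)$ increases in both variables. The function $x_1^2x_2/(x_1+x_2)^2$ increases in $x_1$. As a function of $x_2$ it increases up to $x_1$ and then decreases. The other three bounds thus follow from \eqref{eq:hat} once we show
\begin{equation}\label{eq:mu}
\mu\gtrsim\ell\bigl(\hat\sigma^2/(\hat p_1\hat p_2)\bigr)+\kappa-1 .
\end{equation}
For $\kappa=1$ this is contained in \eqref{eq:hat}. For $\kappa>1$ let $(q,m)$ attain the supremum in \eqref{eq:kappa}. By Lemma~\ref{lem:psi}, $m<q$ and $\Delta-3\le\log q\le r$, so $\log q$ is of order $n$.

\emph{Step 2: conditioning on the top levels.} Let $\tilde X_k:=X_k+Z_{\omega/2}$ and $U_k:=\tilde X_k+Z_{\tau-\omega/2}$. Then
\begin{align*}
\tfrac1NI(\tilde X_k;U_k)&=\ell(\hat p_k)-\ell(\tau-\omega/2)=O(\sqrt n),\\
\tfrac1NI(\tilde X_1+\tilde X_2;U_1+U_2)&=\ell(\hat\sigma)-\ell(2\tau-\omega).
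\end{align*}
Also $\hh(\tilde X_1+\tilde X_2)=\ell(\omega)+s$ and $\hh(\tilde X_k)\ge\ell(\omega/2)+H_k$. Conditioning on $(U_1,U_2)$ reduces entropy at least as much as conditioning on $U_1+U_2$. Hence
\begin{equation}\label{eq:dhat}
2\hat d:=2\hh(\tilde X_1+\tilde X_2|U_1,U_2)-\sum_k\hh(\tilde X_k|U_k)\le\mu+2-\ell\bigl(\hat\sigma^2/(\hat p_1\hat p_2)\bigr).
\end{equation}

\emph{Step 3: the dilation inequality.} Given $(U_1,U_2)$, the vectors $\tilde X_1$ and $\tilde X_2$ are independent. Apply Lemma~\ref{lem:dil} to their conditional laws and average. By Lemma~\ref{lem:rigid}, $\hh(\tilde X_k|U_k)\le\ell(\omega)+z=r+O(\sqrt n)$, so
\begin{equation*}
\hh(q\tilde X_1+m\tilde X_2|U_1,U_2)\le r+\bigl(2\log q+O(\log n)\bigr)\hat d+O(\sqrt n).
\end{equation*}
The conditioning removes only $O(\sqrt n)$ bits per dimension. Using Lemma~\ref{lem:rigid} again, the left side is at least
\begin{equation*}
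\log q+J_1(S_{m/q})-O(\sqrt n)\ge r+(1+\kappa)\log q-O(\sqrt n).
\end{equation*}
Dividing by $\log q$ gives $2\hat d\gtrsim1+\kappa$. With \eqref{eq:dhat} this is \eqref{eq:mu}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:top}, $\mu_1\ge0$ and $\ell(p_k)\lesssim\log b_k$ in the column $\Phi$ of Table~\ref{tab:proof}, and use
\begin{equation*}
\frac{p_0}{(1+p_0)^2}\le\frac14,\qquad\frac{p_0}{(1+p_0)^3}\le\frac4{27},\qquad\frac{p_0}{1+p_0}\le1 .
\end{equation*}
This gives $\Phi\lesssim C^\star$ in every row except IX. In row IX put $x:=p_0/(1+p_0)$. Then
\begin{equation*}
\Phi\lesssim\log(a_1a_1')+\log\min\Bigl\{\frac{\sqrt{x(1-x')}}{b_1},\ \frac{\sqrt{x'(1-x)}}{b_1'}\Bigr\}.
\end{equation*}
By the Cauchy--Schwarz inequality the two numerators sum to at most $1$, so the minimum is at most $1/(b_1+b_1')$. Lemma~\ref{lem:RPhi} now gives $C\lesssim C^\star$ in all regimes.
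\end{proof}

\section{Conclusions}
In every open regime of the symmetric G-IMAC, we have found the sum capacity up to a vanishing error for all fine gains. A close rational approximation of the cross ratio forces the users of a cell to use more generators per channel use. Each additional generator costs half a bit when $D_1$ is active and a third of a bit when $D_2$ is active.

The formula does not cover the lines of non-regular exponents, which include $\alpha=1$ and $\beta=1$. There we have only Theorems~\ref{thm:all} and~\ref{thm:outage}. They give a bounded gap for all fine gains when $\beta<1$. When $\beta=1$ and $\alpha\le\frac32$, they determine $D-C$ up to a constant factor and an additive constant. The exact high-SNR behaviour on these lines is left open.

\appendices
\section{Proof of Lemma \ref{lem:code}}\label{app:code}
We use the mean value formulas of Siegel \cite{Siegel} and Rogers \cite{Rogers}. If $\Lambda$ is a Haar-random lattice of covolume $\mathcal V$ in $\RR^K$ with $K\ge3$, then for nonnegative Borel functions $f$,
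\begin{equation}\label{eq:SR}
\EE\sum_{\lambda\in\Lambda\setminus0}f(\lambda)=\mathcal V^{-1}\!\int f,\qquad
\EE\sum_{\substack{\lambda_1,\lambda_2\in\Lambda\\\text{lin.\ independent}}}f(\lambda_1,\lambda_2)=\mathcal V^{-2}\!\iint f .
\end{equation}
All gains and parameters are fixed in this appendix, and $N\to\infty$.

\emph{Step 1: the inputs.} In each cell let $K:=\lceil\rho N\rceil$ and $\mathcal V:=(2\pi e)^{K/2}2^{Nv}$, and draw $\Lambda$ as above. Let $W_1,W_2$ be centred Gaussian vectors in $\RR^K$ with independent coordinates. The first $N$ coordinates of $W_k$ have variance $p_k$, and the others have variance $1$. All these objects are independent, and
\begin{equation}\label{eq:Hqm}
h(qW_1+mW_2)-\log\mathcal V=NH(q,m)+o(N).
\end{equation}
With $\Pi$ the projection onto the first $N$ coordinates, put $X_1:=\Pi W_1+Z_{p_0}$ and $X_2:=\Pi W_2$. Let $Q$ consist of both lattices and of the four cosets $W_k\bmod\Lambda$ and $W_k'\bmod\Lambda'$. Given $Q$ the four inputs are independent, and on average they meet the power constraints. The multiple access coding theorem with coded time sharing \cite{EGK}, applied to blocks of length $N$ with the other cell as noise, gives
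\begin{equation*}
C\ge\sum_j\bigl[\hh(Y|Q)-\hh(S+Z_1|Q)\bigr].
\end{equation*}

\emph{Step 2: the interference.} Let $U$ be a Gaussian vector with density $\phi$, and let $\Gamma$ be an independent random lattice of covolume $\mathcal V_\Gamma$. Define
\begin{equation*}
\mathcal D(U):=\log\mathcal V_\Gamma-h(U\bmod\Gamma\,|\,\Gamma)=\EE\log\Bigl(\mathcal V_\Gamma\sum_{\gamma\in\Gamma}\phi(U+\gamma)\Bigr).
\end{equation*}
This quantity does not depend on the mean of $U$. In dimension $O(N)$, the variable $\log\phi(U)$ has mean $-h(U)$ and variance $O(N)$. For $\Gamma=\Lambda$, Jensen's inequality over the lattice and \eqref{eq:SR} give
\begin{equation}\label{eq:flat}
\mathcal D(U)\le\EE\log\bigl(1+\mathcal V\phi(U)\bigr)\le\bigl(\log\mathcal V-h(U)\bigr)^++o(N).
\end{equation}
Take $U=W_1+W_2$. Its discrete entropy given $\Lambda$ and $U\bmod\Lambda$ is $h(U)-\log\mathcal V+\mathcal D(U)$, which is at most $Ns+o(N)$ because $s\ge0$. Since $Q$ determines $\Lambda$ and $U\bmod\Lambda$,
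\begin{equation*}
\hh(S+Z_1|Q)\le s+\ell(1+p_0)+o(1).
\end{equation*}

\emph{Step 3: the received signal.} Let $W_3:=W_1'+W_2'$, $\mathbf W:=(W_1,W_2,W_3)$ and $\Gamma:=\Lambda\times\Lambda\times\Lambda'$. Then $Q$ is equivalent to $(\Gamma,\mathbf W\bmod\Gamma,W_1'\bmod\Lambda')$. Given $W_3$, the vector $W_1'$ is Gaussian and independent of $(Y,W_1,W_2)$. By \eqref{eq:Hqm},
\begin{equation*}
h(W_1'|W_3)=\log\mathcal V'+N(H_1'+H_2'-s')+o(N).
\end{equation*}
Since $H_1'+H_2'\ge s'$, \eqref{eq:flat} gives
\begin{equation*}
I(Y;W_1'\bmod\Lambda'\,|\,\Gamma,\mathbf W\bmod\Gamma)\le\log\mathcal V'-h(W_1'\bmod\Lambda'\,|\,\Lambda',W_3)=o(N).
\end{equation*}
Now let $U:=\mathbf W-\EE[\mathbf W|Y]$. Then $I(Y;\mathbf W\bmod\Gamma\,|\,\Gamma)\le\mathcal D(U)$, and $Y$ is independent of $\Gamma$. Therefore
\begin{equation}\label{eq:hYQ}
h(Y|Q)\ge h(Y)-\mathcal D(U)-o(N).
\end{equation}

To bound $\mathcal D(U)$, we sort the vectors $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\Gamma$ into classes and attach a linear map $\mathbf A$ to each class.
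\begin{itemize}
\item If $\gamma_1=\gamma_2=0$, then $\mathbf{AW}$ contains $W_1$ and $W_2$.
\item If $(\gamma_1,\gamma_2)=(m\lambda,-q\lambda)$ with $\lambda\in\Lambda\setminus0$ and coprime $q,m$, then $\mathbf{AW}$ contains $qW_1+mW_2$. The pair $(q,m)$ is unique up to sign.
\item If $\gamma_1,\gamma_2$ are linearly independent, then $\mathbf{AW}$ contains nothing from $W_1,W_2$.
\end{itemize}
Each class is split once more, and $\mathbf{AW}$ also contains $W_3$ exactly if $\gamma_3=0$. Let $\phi_{\mathbf A}$ be the density of $\mathbf AU$. Let $\mathcal V_{\mathbf A}$ be the product of the covolumes belonging to the components of $\mathbf{AW}$. Both equal $1$ if $\mathbf A$ is empty. By \eqref{eq:SR}, for fixed $U$ the sum of $\mathcal V_\Gamma\phi(U+\gamma)$ over a class has mean $\mathcal V_{\mathbf A}\phi_{\mathbf A}(\mathbf AU)$. No Jacobian appears, because $(m,-q)$ can be completed to a unimodular matrix. By Jensen's inequality,
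\begin{equation*}
\mathcal D(U)\le\EE\log\sum_{\mathbf A}\mathcal V_{\mathbf A}\phi_{\mathbf A}(\mathbf AU).
\end{equation*}
The covariance of $U$ is bounded below uniformly in $N$. A term with $\max(|q|,|m|)=w$ is thus at most $(c/w)^N$ for a constant $c$. For a suitable constant $w_0$ and $N\ge3$, the terms with $w>w_0$ sum to at most $1$, which is the value of the empty term. The number of the other terms is bounded, and their logarithms have variance $O(N)$. Hence
\begin{equation*}
\mathcal D(U)\le\max_{\mathbf A}\bigl[\log\mathcal V_{\mathbf A}-h(\mathbf{AW}|Y)\bigr]+o(N),
\end{equation*}
with a maximum over a fixed finite set. Inserting this in \eqref{eq:hYQ} gives
\begin{equation*}
h(Y|Q)\ge\min_{\mathbf A}\bigl[h(\mathbf{AW})-\log\mathcal V_{\mathbf A}+h(Y|\mathbf{AW})\bigr]-o(N).
\end{equation*}
The number $V(q,m)$ is the variance per coordinate of $\Pi(g_1W_1+g_2W_2)$ given $qW_1+mW_2$. With \eqref{eq:Hqm}, the normalized brackets are the terms of \eqref{eq:y}. Thus $\hh(Y|Q)\ge y-o(1)$. \hfill$\blacksquare$

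\section{Proof of Lemma \ref{lem:dil}}\label{app:dil}
For independent $A,W$ write $\|W\|_A:=h(A+W)-h(A)=I(W;A+W)$. This quantity decreases when an independent summand is added to $A$, and increases when one is added to $W$. It is subadditive over independent summands of $W$. Note that $\|X\|_Y+\|Y\|_X=2d$, and that $d>0$ by the EPI. Put $f:=h(qX+mY)-\bar h$.

Let $\tilde X,\tilde Y$ be independent copies of $X,Y$. Let $A_j$ be a sum of $j$ independent copies of $X+Y-\tilde X-\tilde Y$, and put $e_j:=h(A_j)$. The sequence $e_j$ is increasing and concave. We have
\begin{equation*}
2h(X+Y)\ge h(X+Y,\tilde X+Y)\ge h(X-\tilde X)+h(Y).
\end{equation*}
So $\|-\tilde X\|_X\le2d$, and likewise $\|-\tilde Y\|_Y\le2d$. Subadditivity now gives
\begin{equation}\label{eq:start}
0\le e_1-\bar h\le5d,\qquad e_2-e_1\le2(\|X\|_Y+\|Y\|_X)=4d .
\end{equation}

\emph{Step 1: one binary digit.} Let $A,\tilde A$ be independent copies of $A_j$. Their law is symmetric, so $I(A+\tilde A;A-\tilde A)=2(e_{2j}-e_j)-N$. For $W$ independent of both,
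\begin{align*}
h(A+2W)&\le h(A+\tilde A+2W\,|\,A-\tilde A)+I(A+\tilde A;A-\tilde A)\\
&\le h(2A+2W)+2(e_{2j}-e_j)-N .
\end{align*}
Thus $\|2W\|_{A_j}\le\|W\|_{A_j}+2(e_{2j}-e_j)$. Next let $V=aX+bY$ with $a,b\in\{0,1\}$, where $V$ may depend on $W$. Then $\|V\|_{A_i}\le e_{i+1}-e_i$. Observing $2W$ and $V$ through independent noises $A_j$ and $A_i$ shows that
\begin{equation*}
\|2W+V\|_{A_j}\le\|2W+V\|_{A_{i+j}}+e_{i+j}-e_j\le\|2W\|_{A_j}+\|V\|_{A_i}+e_{i+j}-e_j .
\end{equation*}
Starting from $W=0$, we reach $qX+mY$ in $\lambda$ steps $W\mapsto2W+V$. Hence for all $i,j\ge1$,
\begin{equation}\label{eq:horner}
f\le e_j-\bar h+\lambda\bigl[2(e_{2j}-e_j)+(e_{i+1}-e_i)+(e_{i+j}-e_j)\bigr].
\end{equation}

Fix $q,m,N$, and let $\gamma$ be the supremum of $f/d$ over all pairs allowed in the lemma. By \eqref{eq:start} and \eqref{eq:horner} with $i=j=1$, it is finite. We may assume $\gamma\ge2\lambda$. Take a pair with $f\ge(1-\varepsilon)\gamma d$.

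\emph{Step 2: sums of a nearly extremal pair grow slowly.} Let $(X_t,Y_t)$, $t\ge1$, be independent pairs whose laws cycle through those of $(X,Y)$, $(Y,X)$, $(-X,-Y)$ and $(-Y,-X)$. Let $U_t$ and $V_t$ be the partial sums of the first and second components. Put
\begin{equation*}
\bar h_t:=\tfrac12\bigl(h(U_t)+h(V_t)\bigr),\qquad\delta_t:=h(U_t+V_t)-\bar h_t,\qquad\iota_t:=\bar h_t-\bar h_{t-1}.
\end{equation*}
For $t\ge2$, the vectors $X_t,Y_t$ are independent given $(U_t,V_t)$, and $I(X_t,Y_t;U_t,V_t)=2\iota_t<\infty$. Their conditional laws are thus almost surely allowed in the lemma. The mean of $d$ over these laws is
\begin{align*}
d_t&:=h(X_t+Y_t|U_t,V_t)-(\bar h-\iota_t)\\
&\le h(X_t+Y_t|U_t+V_t)-\bar h+\iota_t=d-(\delta_t-\delta_{t-1}).
\end{align*}
This is the fibring inequality of \cite{GGMT}. After undoing the swap and the sign, which do not change $d_t$, we have a conditioned copy of $(X,Y)$. The conditioning lowers $h(qX+mY)$ by at most $2\iota_t$ and lowers $\bar h$ by $\iota_t$. The definition of $\gamma$ gives $f-\iota_t\le\gamma d_t$, and therefore
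\begin{equation*}
\delta_t-\delta_{t-1}\le\varepsilon d+\iota_t/\gamma .
\end{equation*}
Sum this over $2\le t\le4j$. We have $\delta_1=d$, and $U_{4j},V_{4j}$ are independent copies of $A_j$. With $u_j:=(e_j-\bar h)/d$ we obtain
\begin{equation}\label{eq:rec}
u_{2j}-u_j\le1+4j\varepsilon+u_j/\gamma .
\end{equation}

\emph{Step 3: conclusion.} Take $i:=\lambda+1$ and $j:=2^k$ with $k:=\lceil2\log(\lambda+1)\rceil$. Then $k\le2\lambda\le\gamma$. Iterating \eqref{eq:rec} from $u_1\le5$ gives $u_j\le e\,(5+k)+O_\lambda(\varepsilon)$. By concavity and $j-1\ge\lambda i$, both $\lambda(e_{i+1}-e_i)$ and $\lambda(e_{i+j}-e_j)$ are at most $e_j-e_1\le u_jd$. Now \eqref{eq:horner}, \eqref{eq:rec} and $2\lambda\le\gamma$ yield
\begin{equation*}
(1-\varepsilon)\gamma\le2\lambda+4u_j+O_\lambda(\varepsilon).
\end{equation*}
Letting $\varepsilon\to0$ gives $\gamma\le2\lambda+4e(5+k)\le2\lambda+22\log(\lambda+1)+66$. \hfill$\blacksquare$

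\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
\bibitem{Motahari} A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, 2014.
\bibitem{EO} R. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{WSV} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 1, 2015.
\bibitem{NMA} U. Niesen and M. A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 8, 2013.
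\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 6, 2014.
\bibitem{FW} R. Fritschek and G. Wunder, ``On multiuser gain and the constant-gap sum capacity of the Gaussian interfering multiple access channel,'' arXiv:1705.04514, 2017.
\bibitem{GCDS} S. Gherekhloo, A. Chaaban, C. Di, and A. Sezgin, ``(Sub-)optimality of treating interference as noise in the cellular uplink with weak interference,'' arXiv:1401.8265, 2014.
\bibitem{PV} Y. Pang and M. K. Varanasi, ``A unified theory of multiple-access and interference channels via approximate capacity regions for the MAC-IC-MAC,'' arXiv:1604.02234, 2016.
\bibitem{JC} H. Joudeh and B. Clerckx, ``On the optimality of treating inter-cell interference as noise in uplink cellular networks,'' arXiv:1809.03309, 2018.
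\bibitem{Nam} J. Nam, ``On the high-SNR capacity of the Gaussian interference channel and new capacity bounds,'' arXiv:1506.03324, 2015.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 10, 2011.
\bibitem{LB} C. Ling and J.-C. Belfiore, ``Achieving AWGN channel capacity with lattice Gaussian coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 10, 2014.
\bibitem{Meyer} Y. Meyer, \emph{Algebraic Numbers and Harmonic Analysis}. North-Holland, 1972.
\bibitem{Bukh} B. Bukh, ``Sums of dilates,'' \emph{Combin. Probab. Comput.}, vol. 17, no. 5, 2008.
\bibitem{Tao} T. Tao, ``Sum-difference exponents for boundedly many slopes, and rational complexity,'' arXiv:2511.15135, 2025.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol. 201, 2025.
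\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, 2014.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Siegel} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol. 46, no. 2, 1945.
\bibitem{Rogers} C. A. Rogers, ``Mean values over the space of lattices,'' \emph{Acta Math.}, vol. 94, 1955.
\end{thebibliography}

\end{document}
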